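\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\RH}{\mathcal{RH}ra}
\newcommand{\HoLoB}{\mathcal{H}olieb^{\diamond}}

\begin{document}

\title[Ribbon hypergraphs and involutive Lie bialgebras]{Ribbon hypergraphs and strongly homotopy\\ involutive Lie bialgebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Merkulov constructed, for every integer $d$, a morphism $\HoLoB_d\to\RH_d$ from the minimal resolution of the prop of involutive Lie bialgebras to the prop of ribbon hypergraphs, non-zero on each generator. We give a short combinatorial proof of this theorem. For $d$ even it comes down to the fact that disjoint cycles commute. For $d$ odd one identity in a Clifford algebra supplies all the signs and reduces the theorem to the case $d=0$.
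\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Involutive Lie bialgebras and cyclic words}
Cyclic words in a symplectic vector space form an involutive Lie bialgebra: the bracket joins two words, and the cobracket cuts a word in two. Merkulov and Willwacher \cite{MW} traced this structure to a morphism from the prop of involutive Lie bialgebras to a prop of ribbon graphs. Merkulov \cite{Me1} then allowed edges with any number of ends and obtained a prop $\RH_d$ of ribbon hypergraphs. His main result \cite[Theorem 4.3]{Me1} is a morphism of dg props
\[
\rho^\diamond:\HoLoB_d\longrightarrow\RH_d,\qquad d\in\Z,
\]
non-trivial on every generator. It sends the generator of weight $a$ with $m$ outputs and $n$ inputs to the sum of all hypergraphs with one hyperedge, $m+n+2a-1$ edges, $m$ boundaries and $n$ vertices.

The proof in \cite{Me1}, the only one we know of, is indirect. The prop $\RH_d$ is represented on cyclic words, and invariant theory identifies cyclic words with traces of large matrices. A square-zero differential operator on matrices is turned into a $\HoLoB_d$-structure by the correspondence with commutative homotopy BV algebras \cite{CMW,DCTT}. The theorem is then read off from the universality of this structure. For $d$ odd the reader is referred to Barannikov's odd trace on the queer matrix superalgebra (cf.\ \cite{Ba2}).

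The proof given here needs none of these tools and uses only the definitions of the two props. For $d$ even it runs as follows. A composition of two hypergraphs with one hyperedge each is a sum of hypergraphs with two hyperedges, a lower and an upper one. Every connected hypergraph with a lower and an upper hyperedge arises in this way exactly once. Exchanging the roles of the two hyperedges reverses the orientation, so everything cancels. For $d$ odd we show that $\RH_d$ is $\RH_0$ up to a degree shift and explicit signs.

Several ideas come from earlier work. Cancellation by symmetry is indicated in \cite[Proposition 4.2]{Me1} for the generators with $a=0$; we carry it out for all $a$, with multiplicities. Barannikov \cite{Ba1,Ba2} described operations on cyclic words by multiplying permutations, with ordered cycles, by transpositions. For ribbon \emph{graphs}, independence of the parity of $d$ appears in \cite{MW} for graph complexes and in \cite{Me2} for twisted properads, where it comes from determinant lines; see also the orientations in \cite{CFL}. Lifting a transposition to a difference of Clifford generators is the classical construction of Schur's double cover of the symmetric group \cite{Sch}. What we add to these is the bijection in \S\ref{even} and the sign calculus of \S\ref{odd}.

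\subsection{Structure of the paper}
The two props are recalled in \S\ref{holieb} and \S\ref{hyper}. In \S\ref{main} we state the theorem and prove it for $d$ even. The case of odd $d$ is treated in \S\ref{odd}.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, and $[n]=\{1,\dots,n\}$. Permutations are composed from right to left, and fixed points count as cycles. When it is multiplied with a permutation of a larger set, a permutation is extended by the identity. If $\sigma$ permutes $X$ and $E\subset X$, then $\sigma|_E$ is the permutation of $E$ obtained by erasing all other letters from the cycles of $\sigma$. Vertical and horizontal compositions in a prop are written $\circ$ and $\boxtimes$.

The shifted prop $\cP\{d\}$ is the aritywise tensor product $\mathcal{E}nd_L\otimes\cP$, where $L=\K x$ and $|x|=d$. For $p\in\cP(m,n)$ put $\widehat p=(x^{\otimes n}\mapsto x^{\otimes m})\otimes p$, an element of degree $|p|+d(m-n)$. For $d$ even the shift creates no signs. For $d$ odd it twists the actions of $\bS_m$ and $\bS_n$ by the sign, and for $p'\in\cP(m',n')$, $p''\in\cP(m'',n'')$ the Koszul rule gives
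\begin{equation}\label{shift}
\begin{aligned}
\widehat{p'}\circ\widehat{p''}&=(-1)^{|p'|(m''-n'')}\,\widehat{p'\circ p''},\\
\widehat{p'}\boxtimes\widehat{p''}&=(-1)^{(|p'|+n')(m''-n'')}\,\widehat{p'\boxtimes p''}.
\end{aligned}
\end{equation}
Morphisms $\cP\to\mathcal Q$ are the same as morphisms $\cP\{d\}\to\mathcal Q\{d\}$.

\section{\bf Reminder on strongly homotopy involutive Lie bialgebras}\label{holieb}

The dg prop $\HoLoB_d$ (see \cite{CMW} and \cite[\S2.1]{Me1}) is freely generated by corollas $\mu^a_{m,n}$ of degree $1-d(m+n+2a-2)$ with $m\geq1$ outputs and $n\geq1$ inputs, where $a\geq0$ and $(m,n,a)\neq(1,1,0)$. They are symmetric in outputs and in inputs for $d$ even, and skew-symmetric for $d$ odd.

The signs in the differential are fixed by passing to $\HoLoB_d\{d\}$. There the generators are symmetric and of odd degree, so their legs can be labelled by arbitrary finite sets $I$ and $J$, and
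\begin{equation}\label{delta}
\delta\,\widehat\mu^{\,a}_{I,J}=\sum_{l\geq1}\frac1{l!}\sum_{a=b+c+l-1}\ \sum_{\substack{I=I_1\sqcup I_2\\ J=J_1\sqcup J_2}}
\widehat\mu^{\,c}_{I_2,\,J_2\sqcup[l]}\circ_l\widehat\mu^{\,b}_{I_1\sqcup[l],\,J_1}.
\end{equation}
Here $\circ_l$ is composition along the legs labelled by $[l]$, and only terms in which both corollas exist are kept. The factor $1/l!$ is implicit in the usual picture with $l$ unlabelled parallel edges, and explicit in the star product form of the same equation \cite[\S2.2]{Me1}. Note that, as a $\Z_2$-graded dg prop, $\HoLoB_d\{d\}$ does not depend on $d$.

\section{\bf The prop of ribbon hypergraphs in terms of permutations}\label{hyper}

\subsection{Hypergraphs and orientations}
We follow \cite[\S3]{Me1}. A \emph{ribbon hypergraph} $\Ga=(E,\sigma_0,\sigma_1)$ is a finite set $E$ of \emph{edges} with two permutations. Its \emph{vertices}, \emph{hyperedges} and \emph{boundaries} are the cycles of $\sigma_0$, $\sigma_1$ and $\sigma_1^{-1}\sigma_0$ respectively. (For boundaries \cite{Me1} uses the inverse permutation, which has the same orbits.) Isolated vertices are also allowed. Each of them counts as an empty vertex and as an empty boundary.

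Let $H$ be the set of hyperedges. The degree of $\Ga$ is $(d+1)\#H-d\,\#E$. An \emph{orientation} is a total order, up to even permutations, of $H$ if $d$ is even and of $E$ if $d$ is odd. The space $\RH_d(m,n)$ is spanned by isomorphism classes of oriented hypergraphs with boundaries labelled by $[m]$ and vertices labelled by $[n]$, and reversing the orientation changes the sign. The differential is zero.

\subsection{Corners and enlargements}
A \emph{corner} is the gap between an edge $e$ and the next edge $\sigma_0(e)$ at the same vertex. It lies on the boundary containing $e$.

Let $X\supset E$ be a finite set. An \emph{enlargement} of $\Ga$ is obtained by writing the letters of $X\setminus E$ into the corners (in a linear order within each corner) and around the isolated vertices (in a cyclic order). The non-empty vertices are then the labelled cycles of a permutation $\sigma$ of $X$ with $\sigma|_E=\sigma_0$. We denote the enlargement by $\sigma$ as well, and call it \emph{full} if no vertex stays empty.

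To walk along a boundary one follows $\sigma$, turning by $\sigma_1^{-1}$ whenever one meets an edge. Hence \emph{the cycles of $\sigma_1^{-1}\sigma$ are the boundaries of $\Ga$ with the new letters written in}, and they inherit the labels of these boundaries.

\subsection{Compositions}\label{comp}
Horizontal composition is disjoint union, and the unit is the isolated vertex. The vertical composition $\Ga'\circ\Ga''$ is defined by reattaching, for each $i$, the edges at the $i$-th vertex of $\Ga'$ to the corners of the $i$-th boundary of $\Ga''$, in all ways that preserve their cyclic order. In our language,
\[
\Ga'\circ\Ga''=\sum_\sigma\,(E'\sqcup E'',\ \sigma,\ \sigma_1'\sigma_1''),
\]
where \emph{$\sigma$ runs over the enlargements of $\Ga''$ by the letters of $E'$ such that $(\sigma_1'')^{-1}\sigma$, with its labels, is an enlargement of $\Ga'$.} Each summand takes its vertex labels from $\Ga''$ and its boundary labels from $\Ga'$. In both compositions the orientation is the concatenation of the two orders, with the left factor first.

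\subsection{Hypergraphs with one hyperedge}
For finite sets $I$ and $J$, let $S_k(I,J)$ be the set of hypergraphs
\[
([k],\sigma,h),\qquad h=(1\,2\,\cdots\,k),\quad \sigma\in\bS_k,
\]
with boundaries labelled bijectively by $I$ and vertices by $J$. We do not pass to isomorphism classes, so $S_k(I,J)$ lists all ways of attaching the $k$ edges of one hyperedge. For $d$ odd we orient these hypergraphs by the natural order of $[k]$. The following fact is standard; the number $a$ in it is the genus.

\subsubsection{\bf Lemma}\label{genus}
{\em For $m,n\geq1$, the set $S_k([m],[n])$ is non-empty if and only if $k=m+n+2a-1$ for some integer $a\geq0$.}

\begin{proof}
Suppose $\sigma$ has $n$ cycles and $\beta=h^{-1}\sigma$ has $m$ cycles. Then $h=\sigma\beta^{-1}$ is a product of $(k-n)+(k-m)$ transpositions. As $h$ is a $k$-cycle, this number equals $k-1+2a$ for some integer $a\geq0$.

Conversely, for $m=n=1$ take $k=2a+1$ and $\sigma=h^{-1}$; then $\beta=h^{-2}$ is a single cycle. Now add a letter $k+1$, so that $h$ becomes $(1\ \,k{+}1)\,h=h\,(k\ \,k{+}1)$. The pair $(\sigma,\beta)$ can be replaced by $((1\ \,k{+}1)\sigma,\beta)$, which increases $m$ by one, or by $(\sigma,(k\ \,k{+}1)\beta)$, which increases $n$ by one.
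\end{proof}

\section{\bf The morphism from $\HoLoB_d$ to ribbon hypergraphs}\label{main}

Put $\varepsilon(\Ga)=1$ if $d$ is even. If $d$ is odd, let $\varepsilon(\Ga)=\pm1$ be the sign defined in \S\ref{sign}.

\subsection{Theorem}\label{thm}
{\em For any $d\in\Z$ and any $\la_2,\la_3,\ldots\in\K$, the formula
\begin{equation}\label{rho}
\rho^\diamond(\mu^a_{m,n})=\la_k\sum_{\Ga\in S_k([m],[n])}\varepsilon(\Ga)\,\Ga,\qquad k=m+n+2a-1,
\end{equation}
defines a morphism of dg props $\rho^\diamond:\HoLoB_d\to\RH_d$. If all $\la_k$ are non-zero, then $\rho^\diamond$ is non-zero on every generator.}

\smallskip

The choice $\la_k=1$ gives \cite[Theorem 4.3]{Me1}, and general $\la_k$ give the rescaled morphisms of \cite[\S4.5]{Me1}. For $\la_k=1/k$ each isomorphism class is weighted by the inverse order of its automorphism group. For every $d$, both sides of \eqref{rho} have degree $d+1-dk$, and the generators correspond exactly to the triples $(m,n,a)$ with $k\geq2$.

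\subsection{Proof for $d$ even}\label{even}
The right hand side of \eqref{rho} is symmetric in both sets of labels, so \eqref{rho} defines a morphism of graded props. A hypergraph with one hyperedge has a canonical orientation, preserved by all isomorphisms. Hence nothing cancels in \eqref{rho}, and the sum is non-zero by Lemma~\ref{genus}.

It remains to show that $\rho^\diamond(\delta\mu^a_{I,J})=0$, where $\#I=m$, $\#J=n$, and $\delta$ is given by \eqref{delta} without hats. Expand this expression. Each term is a summand of some $\Ga_2\circ_l\Ga_1$ with
\[
\Ga_1\in S_{k_1}(I_1\sqcup[l],J_1),\qquad \Ga_2\in S_{k_2}(I_2,J_2\sqcup[l]),
\]
where
\begin{equation}\label{ks}
k_1=\#I_1+l+\#J_1+2b-1,\qquad k_2=\#I_2+\#J_2+l+2c-1.
\end{equation}
Its coefficient is $\la_{k_1}\la_{k_2}/l!$. The condition $a=b+c+l-1$ is equivalent to $k_1+k_2=m+n+2a$.

Fix $k_1,k_2\geq2$ with this sum. Let $E_1,E_2$ be disjoint copies of $[k_1],[k_2]$, with their standard cycles $h_1,h_2$. Let $T(k_1,k_2)$ be the set of hypergraphs $(E_1\sqcup E_2,\sigma,h_1h_2)$ with $\sigma(E_1)\neq E_1$, with boundaries labelled by $I$ and vertices by $J$, and oriented by the order $(h_2,h_1)$. We claim that
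\begin{equation}\label{two}
\rho^\diamond(\delta\mu^a_{I,J})=\sum_{\substack{k_1+k_2=m+n+2a\\ k_1,k_2\geq2}}\la_{k_1}\la_{k_2}\sum_{\Ga\in T(k_1,k_2)}\Ga .
\end{equation}

To see this, recall that $\Ga_2\circ_l\Ga_1$ is the vertical composition after adding isolated vertices, labelled by $J_2$ to $\Ga_1$ and by $I_1$ to $\Ga_2$. Take a summand $(E_1\sqcup E_2,\sigma,h_1h_2)$ and put $\tau=h_1^{-1}\sigma$, $\beta=h_2^{-1}\tau$. By \S\ref{comp},
\[
\Ga_1=(E_1,\sigma|_{E_1},h_1),\qquad \Ga_2=(E_2,\tau|_{E_2},h_2),
\]
and the cycles of $\tau$ are of three kinds:
\begin{itemize}
\item[(i)] those contained in $E_2$, which are exactly the cycles of $\sigma$ contained in $E_2$, and carry the labels $J_2$;
\item[(ii)] those contained in $E_1$, which are exactly the cycles of $\beta$ contained in $E_1$, and carry the labels $I_1$;
\item[(iii)] those meeting both $E_1$ and $E_2$, which carry the labels $[l]$.
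\end{itemize}
Cycles of the third kind exist if and only if $\sigma(E_1)\neq E_1$. So each term gives an element of $T(k_1,k_2)$ together with a numbering of its cycles of the third kind, and is determined by these data.

Conversely, start from any element of $T(k_1,k_2)$ and any such numbering. The same rules define $l\geq1$, the splittings of $I$ and $J$, and labelled hypergraphs $\Ga_1,\Ga_2$ whose composition has the summand indexed by $\sigma$. Lemma~\ref{genus} provides integers $b,c\geq0$ satisfying \eqref{ks}, so this summand does occur in the expansion. The $l!$ numberings cancel the factor $1/l!$, and \eqref{two} follows.

Now exchange the names of $E_1$ and $E_2$. Since $h_1h_2=h_2h_1$, this is a bijection $T(k_1,k_2)\to T(k_2,k_1)$ which preserves each labelled hypergraph and reverses its orientation. Thus \eqref{two} equals its own negative, and so it vanishes. \qed

\section{\bf Changing the parity of $d$}\label{odd}

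\subsection{Cycles in a Clifford algebra}
For a finite set $X$, let $\Cl(X)$ be the $\Q$-algebra with odd generators $\xi_x$, $x\in X$, and relations $\xi_x^2=1$ and $\xi_x\xi_y=-\xi_y\xi_x$ for $x\neq y$. The square-free monomials, each taken in one fixed order, form a basis. Homogeneous elements involving disjoint sets of generators supercommute.

For a word $A=x_1\cdots x_r$ in distinct letters, let $A_0$ and $A_1$ be the even and odd parts of $(1+\xi_{x_1})\cdots(1+\xi_{x_r})$. A square-free monomial of odd length is unchanged by rotation of its factors. Hence
\[
u_{(A)}:=A_1
\]
depends only on the cycle $(A)$. For a permutation $\sigma$ with ordered cycles $c_1,\dots,c_n$ put $u_\sigma=u_{c_1}\cdots u_{c_n}$. Reordering the cycles multiplies $u_\sigma$ by the sign of the reordering. For example, $u_{\Id_E}$ is the product of all $\xi_e$, $e\in E$, in the chosen order.

\subsubsection{\bf Lemma}\label{cliff}
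{\em Let $\sigma$ be a permutation of $X$ and $\pi$ a permutation of $E\subset X$, and form $u_\pi$ in $\Cl(E)$. Then $u_\sigma$ is invertible, and $u_\pi\,u_{\Id_E}^{-1}\,u_\sigma$ is a non-zero rational multiple of $u_{\pi\sigma}$.}

\begin{proof}
Let $iA$ and $jB$ be disjoint words. Expanding the definitions,
\begin{align*}
u_{(iA)}u_{(jB)}&=\xi_i\xi_jA_0B_0+\xi_iA_0B_1-\xi_jA_1B_0+A_1B_1,\\
u_{(iAjB)}&=(\xi_i+\xi_j)A_0B_0+(1+\xi_i\xi_j)A_0B_1\\
&\qquad+(1-\xi_i\xi_j)A_1B_0+(\xi_i-\xi_j)A_1B_1 .
\end{align*}
Comparing term by term and using $(\xi_i-\xi_j)^2=2$, we get
\begin{equation}\label{join}
(\xi_i-\xi_j)\,u_{(iA)}u_{(jB)}=u_{(iAjB)},\qquad
(\xi_i-\xi_j)\,u_{(iAjB)}=2\,u_{(iA)}u_{(jB)}.
\end{equation}
Left multiplication by the transposition $(i\,j)$ also interchanges $(iA)(jB)$ and $(iAjB)$. So $(\xi_i-\xi_j)u_\sigma\sim u_{(i\,j)\sigma}$ for all $\sigma$, where $\sim$ means equality up to a factor in $\Q^\times$.

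Write $\pi$ as a product of transpositions of $E$, and let $t$ be the corresponding product of the invertible elements $\xi_i-\xi_j$. Then $t\,u_\sigma\sim u_{\pi\sigma}$, and likewise $t\,u_{\Id_E}\sim u_\pi$. This gives the second claim. It also shows that $u_\pi$ is invertible for any permutation $\pi$, which is the first claim.
\end{proof}

\subsection{The sign of a hypergraph}\label{sign}
Let $\Ga=(E,\sigma_0,\sigma_1)$ have $m$ labelled boundaries and $n$ labelled vertices. Choose total orders of its hyperedges and of its edges, and use them to form
\[
t_\Ga=u_{\sigma_1^{-1}}\,u_{\Id_E}^{-1}\in\Cl(E).
\]
Take a full enlargement $\sigma$ of $\Ga$, and order the cycles of $\sigma$ and of $\sigma_1^{-1}\sigma$ by their labels. By Lemma~\ref{cliff},
\begin{equation}\label{kappa}
t_\Ga\,u_\sigma=\kappa(\Ga)\,u_{\sigma_1^{-1}\sigma}\qquad\text{with }\kappa(\Ga)\in\Q^\times .
\end{equation}
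We define $\varepsilon(\Ga)$ to be the sign of $\kappa(\Ga)$. Comparing parities in \eqref{kappa} gives
\begin{equation}\label{par}
|t_\Ga|\equiv\#H+\#E\equiv m-n\pmod 2.
\end{equation}

The number $\kappa(\Ga)$ does not depend on the enlargement. Indeed, let $x\notin E$ be a letter not fixed by $\sigma$, and hence not fixed by $\sigma_1^{-1}\sigma$. Discarding the monomials that contain $\xi_x$ commutes with left multiplication by $t_\Ga$, and it erases $x$ from both permutations in \eqref{kappa}. Repeating this, we reach the enlargement with one letter at each isolated vertex and no other new letters, which is unique up to renaming.

\subsection{Proposition}\label{parity}
{\em For $d$ odd, the map
\[
\Phi:\RH_0\longrightarrow\RH_d\{d\},\qquad \Ga\longmapsto\varepsilon(\Ga)\,\widehat\Ga,
\]
is an isomorphism of $\Z_2$-graded props. Here $\Ga$ is oriented by the chosen order of hyperedges on the left, and by the chosen order of edges on the right.}

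\begin{proof}
The sign $\varepsilon(\Ga)$ is invariant under isomorphisms preserving the labels and the two orders. It changes whenever we transpose two hyperedges, two edges, two vertex labels or two boundary labels. So $\Phi$ is a well-defined equivariant linear bijection. It preserves the unit, and it is even by \eqref{par}.

Let $\Ga$ be either $\Ga'\boxtimes\Ga''$ or a summand of $\Ga'\circ\Ga''$, with the concatenated orders. Since $E'$ and $E''$ are disjoint, \eqref{par} gives
\[
t_\Ga=u_{(\sigma_1')^{-1}}\;t_{\Ga''}\;u_{\Id_{E'}}^{-1}=(-1)^{\#E'\,(m''-n'')}\,t_{\Ga'}t_{\Ga''}.
\]
In the vertical case, a full enlargement $\sigma$ of $\Ga$ is a full enlargement of $\Ga''$, and $(\sigma_1'')^{-1}\sigma$ is a full enlargement of $\Ga'$ (see \S\ref{comp}). Applying \eqref{kappa} twice, we obtain
\[
\kappa(\Ga)=(-1)^{\#E'\,(m''-n'')}\,\kappa(\Ga')\kappa(\Ga'').
\]
In the horizontal case $u_\sigma=u_{\sigma'}u_{\sigma''}$, where $\sigma'$ and $\sigma''$ are full enlargements of $\Ga'$ and $\Ga''$. We first move $t_{\Ga''}$ past $u_{\sigma'}$, which has parity $n'$, and obtain
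\[
\kappa(\Ga)=(-1)^{(\#E'+n')(m''-n'')}\,\kappa(\Ga')\kappa(\Ga'').
\]
In $\RH_d$ one has $|\Ga'|\equiv\#E'\pmod2$, so these are exactly the signs in \eqref{shift}. Hence $\Phi$ respects both compositions.
\end{proof}

\subsection{Proof of Theorem \ref{thm} for $d$ odd}
Let $\rho^\diamond_0$ be the morphism constructed in \S\ref{even} for $d=0$. The composition
\[
\HoLoB_d\{d\}=\HoLoB_0\xrightarrow{\ \rho_0^\diamond\ }\RH_0\xrightarrow{\ \Phi\ }\RH_d\{d\}
\]
is a morphism of $\Z_2$-graded dg props sending $\widehat\mu^{\,a}_{m,n}$ to $\la_k\sum\varepsilon(\Ga)\widehat\Ga$. Removing the shift gives \eqref{rho}, which preserves the $\Z$-grading as noted after the theorem. Since $\Phi$ is injective, the image of each generator with $\la_k\neq0$ is non-zero. \qed

\subsection{The signs made explicit}
For $\Ga\in S_k([m],[n])$, the first identity in \eqref{join} shows that $t_\Ga=(\xi_{k-1}-\xi_k)\cdots(\xi_2-\xi_3)(\xi_1-\xi_2)$. So the signs in \eqref{rho} can be computed by hand. List the vertices of $\Ga$ in the order of their labels. For $i=1,\dots,k-1$ in turn, with $j=i+1$, bring the cycle or cycles containing $i$ and $j$ to the front, and replace $(iA)(jB)$ by $(iAjB)$ or vice versa. The final list consists of the boundaries; put it in the order of their labels. Then $\varepsilon(\Ga)$ is the product of the signs of all the reorderings made.

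\end{document}
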